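\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
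\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Dyadic simple supercuspidal $L$-packets]{Dyadic simple supercuspidal $L$-packets of symplectic groups via an intertwining operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a finite extension of $\Q_{2}$.
Henniart and Oi showed that every simple supercuspidal representation of $\Sp_{2n}(F)$ lifts to an explicit simple supercuspidal representation of $\GL_{2n+1}(F)$, so that its $L$-parameter is irreducible.
We give a short proof of their theorem by exhibiting a pole of one intertwining operator.
Neither character formulas nor the formal degree conjecture are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field with Weil group $W_{F}$, and let $n\geq1$.
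The local Langlands correspondence for $\Sp_{2n}$, due to Arthur (\cite{Art13}), attaches to each irreducible tempered representation $\pi$ of $\Sp_{2n}(F)$ an $L$-parameter
\[
\phi_{\pi}\colon W_{F}\times\SL_{2}(\C)\rightarrow\SO_{2n+1}(\C).
\]
The representations with a given parameter form a finite set, called an \textit{$L$-packet}.
Through the correspondence for general linear groups (\cite{HT01,Hen00}), the same parameter determines a representation of $\GL_{2n+1}(F)$, the \textit{endoscopic lift} of the packet.
Arthur's construction is global, and it does not say what the lift is when $\pi$ is given by explicit inducing data.

The first wildly ramified case of this question is that of the \textit{simple supercuspidal representations} of Gross--Reeder (\cite{GR10}).
For $p=2$ the answer is especially clean.
Henniart treated $F=\Q_{2}$ in \cite{Hen22}, with the help of a $\gamma$-factor computed by Adrian--Kaplan (\cite{AK19}).
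Henniart and Oi then obtained the general statement in \cite{HO22}.
Our purpose is to give a simpler proof of it.

\begin{thm}[Henniart--Oi; Theorem \ref{thm:main} and Corollary \ref{cor:main} below]\label{thm:intro}
Let $F$ be a finite extension of $\Q_{2}$ and $\pi$ a simple supercuspidal representation of $\Sp_{2n}(F)$.
Then $\phi_{\pi}$ is an irreducible representation of $W_{F}$ of dimension $2n+1$, and the $L$-packet of $\pi$ is $\{\pi\}$.
If $\pi=\pi_{a}^{\Sp_{2n}}$ in the notation of Section \ref{sec:ssc}, then the endoscopic lift of $\{\pi\}$ is the simple supercuspidal representation $\pi_{a}^{\GL_{2n+1}}$.
\end{thm}

The proof in \cite{HO22} descends $\pi_{a}^{\GL_{2n+1}}$ to $\Sp_{2n}(F)$ and identifies the descent in three stages.
First, a computation of twisted characters bounds its depth.
Next, depth zero is ruled out by the formal degree conjecture, now a theorem of Beuzart-Plessis (\cite{BP25}); this stage also needs the explicit parameter of $\pi_{a}^{\GL_{2n+1}}$, the conductor formula of Bushnell--Henniart--Kutzko, and the formal degrees of depth-zero representations.
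Last, a comparison of Kloosterman sums recovers $a$.
The related papers \cite{AHKO23,HO23} also reach $L$-parameters through the formal degree conjecture.
The proof given here uses none of these ingredients.

Here is how it goes.
The group $\GL_{2n+1}\times\Sp_{2n}$ is a Levi subgroup of $\Sp_{6n+2}$, so the pair $(\pi_{a}^{\GL_{2n+1}},\pi_{a}^{\Sp_{2n}})$ gives rise to a standard intertwining operator $\mcM(s)$.
By Arthur's normalization of such operators, the two representations have the same parameter as soon as $\mcM(s)$ has a pole at $q^{-s}=1$ or $q^{-s}=-1$.
Both representations are compactly induced from characters with values in $\{\pm1\}$, and these characters, extended by zero, are matrix coefficients.
A suitable matrix entry of $\mcM(s)$ is therefore a power series $\sum c_{m}q^{-ms}$, where $c_{m}$ is the integral of an explicit function of two matrices $X$ and $Y$.
We evaluate $c_{m}$ for even $m$.
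After rescaling, the small $X$ contribute an elementary character sum, which is positive, and the large $X$ contribute nothing.
Thus $c_{0}=c_{2}=c_{4}=\cdots>0$, and this produces the pole.

\begin{rem}
The origins of the method are as follows.
\begin{enumerate}
\item
The idea of expressing the residue of an intertwining operator as an integral of matrix coefficients, and of relating it to twisted endoscopy, is due to Shahidi (\cite{Sha92}) and Goldberg--Shahidi (\cite{GS98}); see also \cite{Li13,BP25}.
Sections \ref{subsec:group} and \ref{subsec:pole} follow their set-up.
What we add is the evaluation of the integral (Propositions \ref{prop:small} and \ref{prop:large}).
\item
The closest earlier arguments are those of Blondel--Henniart--Stevens (\cite{BHS18,BHS23}) and Tam (\cite{Tam26}), all for odd $p$.
Following M{\oe}glin, they read off the parameter from reducibility points of parabolic induction, which they compute in Hecke algebras of covers.
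The sum in Proposition \ref{prop:small} is a dyadic counterpart of the Gauss sums which occur there.
We do not need to construct a cover.
\item
The identity $\psi(x^{2})=\psi(x)$, used in Proposition \ref{prop:small}, plays a similar role in \cite{HO22}.
Proposition \ref{prop:large} is a stationary phase argument.
Its last step is modeled on the familiar fact that strata with coprime characteristic polynomials do not intertwine (cf.\ \cite[Chapter 2]{BK93}).
\end{enumerate}
\end{rem}

Section \ref{sec:ssc} introduces the two families of representations.
Section \ref{sec:integral}, which is elementary, evaluates the integral.
Section \ref{sec:lifting} states the results we take from \cite{Art13} and deduces the theorem.

\tableofcontents

\noindent
\textbf{Notations.}\quad
From now on $F$ is a finite extension of $\Q_{2}$, with valuation ring $\mcO$, maximal ideal $\mfp=\varpi\mcO$, normalized valuation $\val$, and residue field $k$ of order $q$.
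Reduction modulo $\mfp$ is written $x\mapsto\ol{x}$, and $k^{\times}$ is embedded in $F^{\times}$ by Teichm\"uller representatives.
For $x\in k$ we set $\psi(x):=(-1)^{\Tr_{k/\F_{2}}(x)}$, so that $\psi(x^{2})=\psi(x)$.
We also view $\psi$ as a character of $\mcO$; signs are irrelevant inside $\psi$.
We put
\[
N:=2n+1.
\]
Identity matrices are denoted by $1$.
The group $\Sp_{2n}$ is defined by the anti-diagonal matrix $J_{2n}$ having $(-1)^{i-1}$ in position $(i,N-i)$.

\section{Simple supercuspidal representations}\label{sec:ssc}

Our labeling agrees with that of \cite{HO22}.
For $r\geq1$, let $I^{+}_{\GL_{r}}$ be the group of matrices in $\GL_{r}(\mcO)$ which are upper triangular and unipotent modulo $\mfp$.

\subsection{The case of $\GL_{2n+1}$}\label{subsec:GL}
For $a\in k^{\times}$ and $A\in M_{N}(F)$, put
\[
\varphi:=\begin{pmatrix}0&1_{2n}\\ a^{-1}\varpi&0\end{pmatrix},
\qquad
\lambda(A):=\tr(\varphi^{-1}A)=\sum_{i=1}^{2n}A_{i,i+1}+a\varpi^{-1}A_{N,1}.
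\]
The element $\varphi$ normalizes $I^{+}_{\GL_{N}}$, and $\varphi^{N}=a^{-1}\varpi$.
Hence
\[
K:=F^{\times}\lan\varphi\ran I^{+}_{\GL_{N}}
=\bigsqcup_{m\in\Z}\;\bigsqcup_{z\in k^{\times}}z\varphi^{m}I^{+}_{\GL_{N}}
\]
is a group.
Let $\chi^{\GL}$ be the character of $K$ which is trivial on $F^{\times}\lan\varphi\ran$ and equal to $\psi\circ\lambda$ on $I^{+}_{\GL_{N}}$.
Then
\[
\pi_{a}^{\GL_{2n+1}}:=\cInd_{K}^{\GL_{N}(F)}\chi^{\GL}
\]
is irreducible and supercuspidal (see \cite{BH14} or \cite[Section 2.3]{Oi19}), and its central character is trivial.
Since $\chi^{\GL}$ has values in $\{\pm1\}$, this representation is unitary and isomorphic to its complex conjugate.
It is therefore self-dual (``$\theta$-stable'' in the language of \cite{HO22}).

\subsection{The case of $\Sp_{2n}$}\label{subsec:Sp}
Put $I^{+}_{\Sp_{2n}}:=I^{+}_{\GL_{2n}}\cap\Sp_{2n}(F)$.
This group contains the center $\{\pm1\}$, because $2\in\mfp$.
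Its \textit{affine generic characters} are
\[
h\mapsto\psi\Bigl(\sum_{j=1}^{n}a_{j}h_{j,j+1}+a\varpi^{-1}h_{2n,1}\Bigr)
\qquad(a_{1},\ldots,a_{n},a\in k^{\times}).
\]
Their compact inductions to $\Sp_{2n}(F)$ are irreducible and supercuspidal, and are by definition the simple supercuspidal representations (\cite[Section 9]{GR10}).
Conjugation by $\diag(t_{1},\ldots,t_{n},t_{n}^{-1},\ldots,t_{1}^{-1})$, with $t_{j}\in k^{\times}$, multiplies $a_{j}$ by $t_{j}/t_{j+1}$ for $j<n$ and $a_{n}$ by $t_{n}^{2}$.
Every element of $k^{\times}$ is a square, so we can arrange that $a_{1}=\cdots=a_{n}=1$.
Thus every simple supercuspidal representation of $\Sp_{2n}(F)$ is isomorphic, for some $a\in k^{\times}$, to
\[
\pi_{a}^{\Sp_{2n}}:=\cInd_{I^{+}_{\Sp_{2n}}}^{\Sp_{2n}(F)}\chi^{\Sp},
\]
where
\[
\chi^{\Sp}:=\psi\circ\mu,
\qquad
\mu(A):=\sum_{j=1}^{n}A_{j,j+1}+a\varpi^{-1}A_{2n,1}\quad(A\in M_{2n}(F)).
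\]

For the rest of the paper we fix $a$, the same for both groups, and we extend $\chi^{\GL}$ and $\chi^{\Sp}$ by zero to $\GL_{N}(F)$ and $\Sp_{2n}(F)$.
Each extended function is a vector of the induced representation.
It is also the matrix coefficient of that vector against evaluation at $1$.

\section{An integral of matrix coefficients}\label{sec:integral}

\subsection{A parabolic subgroup of $\Sp_{6n+2}$}\label{subsec:group}
Let $V=F^{N}$, with basis $e_{1},\ldots,e_{N}$ and symmetric form $(v,v')=\sum_{i}v_{i}v'_{N+1-i}$.
Let $W=F^{2n}$, with basis $f_{1},\ldots,f_{2n}$ and alternating form $\lan w,w'\ran={}^{t}wJ_{2n}w'$.
For $Y\in\End(V)$ and $X\in\Hom(W,V)$, define the adjoints by $(Y^{*}v,v')=(v,Yv')$ and $\lan X^{*}v,w\ran=(v,Xw)$.
In coordinates,
\begin{equation}\label{eq:adjoint}
(Y^{*})_{i,j}=Y_{N+1-j,N+1-i},
\qquad
(X^{*})_{j,i}=\pm X_{N+1-i,N-j}.
\end{equation}
In particular $\varphi^{*}=\varphi$, and $*$ preserves $I^{+}_{\GL_{N}}$.
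For $X_{1},X_{2}\in\Hom(W,V)$ we also have
\begin{equation}\label{eq:entry}
(X_{1}^{*}X_{2})_{i,j}=\pm(X_{2}f_{j},X_{1}f_{N-i}).
\end{equation}

Let $H\cong\Sp_{6n+2}(F)$ be the isometry group of $V\oplus W\oplus V$ for the alternating form $(v_{1},v_{2}')+\lan w,w'\ran-(v_{2},v_{1}')$.
Let $P=MU$ and $\ol{P}$ be its block upper and block lower triangular subgroups.
The Levi subgroup $M\cong\GL_{N}(F)\times\Sp_{2n}(F)$ consists of the matrices $\diag(g,h,(g^{*})^{-1})$, and $U$ consists of the matrices
\[
u(X,Y):=\begin{pmatrix}1&X&Y\\0&1&X^{*}\\0&0&1\end{pmatrix}
\quad\text{with}\quad Y-Y^{*}=XX^{*}.
\]
The group law is
\[
u(X,Y)u(D,E)=u(X+D,\,Y+E+XD^{*}).
\]
If $X$ has rank at most one, then $(v,XX^{*}v')=\lan X^{*}v,X^{*}v'\ran=0$ for all $v,v'$, so that $u(X,0)\in U$.

Fix a Haar measure $du$ on $U$.
Conjugation by $\diag(g,1,(g^{*})^{-1})$ is the map
\begin{equation}\label{eq:conj}
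u(X,Y)\mapsto u(gX,gYg^{*}).
\end{equation}
It has modulus $|\det g|^{2n}$ on the space of $X$, and $|\det g|^{N+1}$ on the space of $Y$ with $Y=Y^{*}$.
Hence the modulus character of $P$ is $|\det g|^{2N}$, and \eqref{eq:conj} preserves the measure $|\det Y|^{-N}du$.

Suppose that $Y$ is invertible.
The relation $Y-Y^{*}=XX^{*}$ shows that $u(Y^{-1}X,-Y^{-1})\in U$ and that
\begin{equation}\label{eq:Bruhat}
u(X,Y)\,\dot{w}
=\begin{pmatrix}Y&0&0\\X^{*}&1-X^{*}Y^{-1}X&0\\1&-Y^{-1}X&(Y^{*})^{-1}\end{pmatrix}
u(Y^{-1}X,-Y^{-1}),
\end{equation}
where $\dot{w}\in H$ is the map $(v_{1},w,v_{2})\mapsto(-v_{2},w,v_{1})$.
The first factor on the right therefore lies in $\ol{P}$; in particular $1-X^{*}Y^{-1}X\in\Sp_{2n}(F)$.
If $Y$ is not invertible, then $u(X,Y)\dot{w}\notin\ol{P}U$, since its upper left block is $Y$.

\begin{defn}
For $u=u(X,Y)\in U$ with $Y$ invertible, we put
\[
\Phi(u):=\chi^{\GL}(Y)\,\chi^{\Sp}(1-X^{*}Y^{-1}X).
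\]
\end{defn}

\subsection{A valuation on matrices}\label{subsec:valuation}
We give the basis vectors the weights
\[
\wt(e_{i}):=n+1-i,
\qquad
\wt(f_{j}):=
\begin{cases}
n-j+\frac{3}{4}&\text{if $j\leq n$,}\\[2pt]
n-j+\frac{1}{4}&\text{if $j>n$.}
\end{cases}
\]
Let $A$ be a linear map from $V$ or $W$ to $V$ or $W$.
Write $Ab'=\sum_{b}A_{b,b'}\,b$ in these bases, and put
\[
d(A):=\min_{b,b'}\bigl(N\val(A_{b,b'})+\wt(b)-\wt(b')\bigr)\in\tfrac{1}{4}\Z\cup\{\infty\}.
\]

\begin{lem}\label{lem:d}
\begin{enumerate}
\item
We have $d(A+A')\geq\min\{d(A),d(A')\}$ and $d(AA')\geq d(A)+d(A')$.
Taking adjoints preserves $d$.
\item
Let $A$ be an endomorphism of $V$ or of $W$.
Then $d(A)>0$ if and only if $d(A)\geq1$, if and only if $A$ is integral and strictly upper triangular modulo $\mfp$.
If $d(A)\geq2$, then the entries $A_{i,i+1}$ lie in $\mfp$ and the lower left entry lies in $\mfp^{2}$; hence $\lambda(A)\in\mfp$, respectively $\mu(A)\in\mfp$.
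\item
Let $X\in\Hom(W,V)$.
Then $d(X)\geq0$ if and only if $d(X)\geq\frac14$, if and only if $X$ is integral and $X_{i,j}\in\mfp$ for $i>j$.
\item
If $g\in k^{\times}\varphi^{m}I^{+}_{\GL_{N}}$, then $d(gA)=d(A)+m$ for every $A$ with target $V$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequalities in (1) are immediate.
The assertion on adjoints follows from \eqref{eq:adjoint}, as $\wt(e_{N+1-i})=-\wt(e_{i})$ and $\wt(f_{N-j})=-\wt(f_{j})$.
For (2), observe that in each of the decreasing sequences
\[
\wt(e_{1}),\ldots,\wt(e_{N}),\wt(e_{1})-N
\qquad\text{and}\qquad
\wt(f_{1}),\ldots,\wt(f_{2n}),\wt(f_{1})-N
\]
consecutive terms differ by $1$ or $\frac32$.
For (3), $\wt(e_{i})-\wt(f_{j})$ equals $j-i+\frac14$ or $j-i+\frac34$, and its absolute value is less than $N$.
Finally, $d(\varphi^{\pm1})=\pm1$, so $d(g^{\pm1})\geq\pm m$ by (1) and (2).
This gives (4).
\end{proof}

For $r\geq0$ and $l\geq0$, put
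\begin{align*}
U_{r}&:=\{u(X,Y)\in U\mid d(X)\geq r,\ d(Y)\geq2r\},\\
\Omega_{l}&:=\{u(X,Y)\in U\mid d(X)\geq-l,\ Y\in I^{+}_{\GL_{N}}\}.
\end{align*}
Each $U_{r}$ is a compact open subgroup of $U$ consisting of integral matrices, and each $\Omega_{l}$ is a compact open subset.
We shall integrate $\Phi$ over $\Omega_{l}$.

\subsection{The contribution of small $X$}\label{subsec:small}

\begin{prop}\label{prop:small}
We have $\int_{\Omega_{0}}\Phi(u)\,du=q^{-n}\vol(U_{1/4})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:d}, $\Omega_{0}=u(0,1)U_{1/4}$.
For $u(X,Y)$ in $\Omega_{0}$ or in $U_{1/4}$, put
\[
x_{j}:=\ol{X_{j,j}}\quad(1\leq j\leq2n),
\qquad
y:=\ol{a\varpi^{-1}Y_{N,1}}.
\]
These coordinates define a homomorphism $U_{1/4}\rightarrow k^{2n+1}$.
Indeed, in the group law the last row of $X$ and the first column of $D^{*}$ have entries in $\mfp$, so $(XD^{*})_{N,1}\in\mfp^{2}$.
The homomorphism is surjective: take $u(X,0)$ with $X$ concentrated in position $(j,j)$, and $u(0,Y)$ with $Y$ concentrated in position $(N,1)$.
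Translation by $u(0,1)$ does not change the coordinates, so they are equidistributed on $\Omega_{0}$.

Let $u=u(X,Y)\in\Omega_{0}$.
Modulo $\mfp$, the matrix $X$ is upper triangular.
By \eqref{eq:adjoint}, $X^{*}$ is strictly upper triangular modulo $\mfp$, with $(j,j+1)$-entry $x_{N-j}$.
Comparing the $(i,i+1)$-entries in $Y-Y^{*}=XX^{*}$ gives $\ol{Y_{i,i+1}}+\ol{Y_{N-i,N+1-i}}=x_{i}x_{N-i}$.
We sum over $1\leq i\leq n$ and obtain
\begin{equation}\label{eq:lambda}
\ol{\lambda(Y)}=\sum_{i=1}^{n}x_{N-i}\,x_{i}+y.
\end{equation}

Next put $B:=X^{*}Y^{-1}X$.
This matrix is integral, and modulo $\mfp$ it is strictly upper triangular with $(j,j+1)$-entry $x_{N-j}x_{j+1}$.
In particular $1-B\in I^{+}_{\Sp_{2n}}$.
To find $B_{2n,1}$, write $Xf_{1}=X_{1,1}e_{1}+v$, where $v$ has entries in $\mfp$.
By \eqref{eq:entry},
\begin{align*}
\pm B_{2n,1}&=(Y^{-1}Xf_{1},Xf_{1})\\
&=X_{1,1}^{2}(Y^{-1})_{N,1}+X_{1,1}\bigl(Y^{-1}e_{1}+(Y^{*})^{-1}e_{1},\,v\bigr)+(Y^{-1}v,v).
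\end{align*}
We have $Y^{-1}e_{1}+(Y^{*})^{-1}e_{1}\equiv2e_{1}\equiv0\pmod{\mfp}$, so the last two terms lie in $\mfp^{2}$.
Moreover $(Y^{-1})_{N,1}\equiv-Y_{N,1}\pmod{\mfp^{2}}$, by Lemma \ref{lem:d} (2) applied to $Y^{-1}+Y-2=Y^{-1}(Y-1)^{2}$.
Therefore
\begin{equation}\label{eq:mu}
\ol{\mu(1-B)}=\sum_{i=1}^{n}x_{N-i}\,x_{i+1}+x_{1}^{2}y.
\end{equation}

The term $i=n$ in \eqref{eq:mu} is $x_{n+1}^{2}$, and $\psi(x_{n+1}^{2})=\psi(x_{n+1})$.
So \eqref{eq:lambda} and \eqref{eq:mu} give
\[
\Phi(u)=\psi\Bigl(y(1+x_{1}^{2})+\sum_{i=1}^{n-1}x_{N-i}(x_{i}+x_{i+1})+x_{n+1}(x_{n}+1)\Bigr).
\]
For fixed $x_{1},\ldots,x_{n}$, this is an additive character of $(x_{n+1},\ldots,x_{2n},y)$, and it is trivial exactly when $x_{1}=\cdots=x_{n}=1$.
Hence the mean value of $\Phi$ on $\Omega_{0}$ is $q^{-n}$.
\end{proof}

\subsection{The contribution of large $X$}\label{subsec:large}

\begin{prop}\label{prop:large}
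For every $l\geq0$, we have $\int_{\Omega_{l}\smallsetminus\Omega_{0}}\Phi(u)\,du=0$.
\end{prop}

\begin{proof}
Fix $t>0$, and let $\Sigma$ be the compact set of $u(X,Y)\in U$ with $Y\in I^{+}_{\GL_{N}}$ and $d(X)=-t$.
The domain of integration is a finite disjoint union of such sets.
For $u=u(X,Y)\in\Sigma$ and $u'=u(D,E)\in U_{1+t}$, we have $uu'=u(X',Y')$ with
\[
X'=X+D,\qquad Y'=Y+XD^{*}+E.
\]
Here $d(D)\geq1+t$, $d(XD^{*})\geq1$ and $d(E)\geq2+2t$, so $uu'\in\Sigma$.
It is thus enough to show that $\Phi$ has integral zero on each coset $uU_{1+t}\subset\Sigma$.
We may assume that $\Phi$ is not identically zero on the coset, and choose $u$ with $\Phi(u)\neq0$.
Then $B:=X^{*}Y^{-1}X$ satisfies $d(B)\geq1$.

We first compute $\Phi(uu')$.
Write $A\approx A'$ when $d(A-A')\geq2$.
From the identity $Y'^{-1}=Y^{-1}-Y^{-1}(XD^{*}+E)Y'^{-1}$ we get
\[
X^{*}Y'^{-1}X=B-BD^{*}Y'^{-1}X-X^{*}Y^{-1}EY'^{-1}X\approx B.
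\]
Since $d(Y'^{-1}-1)\geq1$, it follows that
\[
X'^{*}Y'^{-1}X'\approx B+D^{*}X+X^{*}D.
\]
The right-hand side has $d\geq1$, so $1-X'^{*}Y'^{-1}X'\in I^{+}_{\Sp_{2n}}$.
As $Y'\approx Y+XD^{*}$, Lemma \ref{lem:d} (2) yields
\[
\Phi(uu')=\Phi(u)\,\psi\bigl(\lambda(XD^{*})-\mu(D^{*}X+X^{*}D)\bigr).
\]
By \eqref{eq:entry}, $(X^{*}D)_{i,j}=\pm(D^{*}X)_{N-j,N-i}$.
So the entries of $D^{*}X$ in positions $(n,n+1)$ and $(2n,1)$ each occur twice, up to sign, in $\mu(D^{*}X+X^{*}D)$.
They drop out because $2\in\mfp$, and what remains is
\[
\mu(D^{*}X+X^{*}D)\equiv\sum_{j\neq n,2n}(D^{*}X)_{j,j+1}=\tr(\nu D^{*}X)\pmod{\mfp}.
\]
Here $\nu\in\End(W)$ is defined by $\nu f_{j}=f_{j+1}$ for $j\neq n,2n$, and $\nu f_{n}=\nu f_{2n}=0$.
Recalling that $\lambda(A)=\tr(\varphi^{-1}A)$, we arrive at
\[
\Phi(uu')=\Phi(u)\,\psi\bigl(\tr(TD^{*})\bigr),
\qquad\text{where } T:=\varphi^{-1}X-X\nu.
\]

It remains to show that the character $u(D,E)\mapsto\psi(\tr(TD^{*}))$ of $U_{1+t}$ is nontrivial.
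Because $\nu^{n}=0$, we have the telescoping sum
\[
X=\sum_{i=0}^{n-1}\varphi^{i+1}T\nu^{i}.
\]
Since $d(\varphi)=1$ and $d(\nu)\geq-1$, this shows that $-t=d(X)\geq d(T)+1$.
Hence there is a position $(i,j)$ with
\[
N\val(T_{i,j})+\wt(e_{i})-\wt(f_{j})\leq-1-t.
\]
Take $x\in\mcO$ with $\psi(x)=-1$, and define $D$ by requiring that the only nonzero entry of $D^{*}$ be $(D^{*})_{j,i}=x/T_{i,j}$.
Then $D$ has rank one and $d(D)\geq1+t$, so $u(D,0)\in U_{1+t}$.
The character takes the value $\psi(x)=-1$ at this element.
\end{proof}

\section{The endoscopic lift}\label{sec:lifting}

\subsection{$L$-parameters and intertwining operators}\label{subsec:LLC}
Let $\pi$ be an irreducible supercuspidal representation of $\Sp_{2n}(F)$.
We view its parameter $\phi_{\pi}$ as an $N$-dimensional representation of $W_{F}\times\SL_{2}(\C)$; it is bounded on $W_{F}$ and has trivial determinant.
The $L$-packet of $\pi$ is in bijection with the set of characters of the component group of the centralizer of $\phi_{\pi}$ in $\SO_{N}(\C)$ (\cite[Theorem 1.5.1]{Art13}).

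Let $\tau$ be a self-dual irreducible supercuspidal representation of $\GL_{N}(F)$ with trivial central character.
Its parameter $\phi_{\tau}$ is trivial on $\SL_{2}(\C)$, and is an irreducible self-dual representation of $W_{F}$ with trivial determinant (\cite{HT01,Hen00}).

For $s\in\C$, consider the standard intertwining operator between normalized induced representations
\begin{gather*}
\mcM(s)\colon\Ind_{\ol{P}}^{H}(\tau|\det|^{-s}\boxtimes\pi)\rightarrow\Ind_{P}^{H}(\tau|\det|^{-s}\boxtimes\pi),\\
(\mcM(s)\bff)(x)=\int_{U}\bff(ux)\,du.
\end{gather*}
As usual, the spaces for different $s$ are identified by restricting functions to the maximal compact subgroup $H(\mcO)$ of integral matrices.
The integral converges absolutely for $\mathrm{Re}(s)\gg0$, and $\mcM(s)$ continues to a rational function of $q^{-s}$ (\cite[Th\'eor\`eme IV.1.1]{Wal03}).

The following is a special case of Arthur's normalization of intertwining operators, which holds for all tempered representations and all $p$.

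\begin{thm}[{\cite[Proposition 2.3.1]{Art13}}]\label{thm:Arthur}
Put
\[
r(s):=\frac{L(s,\phi_{\tau}\otimes\phi_{\pi})\,L(2s,\wedge^{2}\phi_{\tau})}{L(1+s,\phi_{\tau}\otimes\phi_{\pi})\,L(1+2s,\wedge^{2}\phi_{\tau})}.
\]
Then $r(s)^{-1}\mcM(s)$ is holomorphic at every point of the line $\mathrm{Re}(s)=0$.
\end{thm}

Arthur's normalizing factor differs from $r(s)$ by $\varepsilon$-factors, which have no zeros or poles.
Its shape for a maximal parabolic subgroup is written out in the proof of \cite[Proposition 3.1]{Xu17}.

\begin{cor}\label{cor:criterion}
If $\mcM(s)$ has a pole at a point $s_{0}$ with $q^{-s_{0}}=\pm1$, then $\phi_{\pi}\cong\phi_{\tau}$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:Arthur}, $r(s)$ has a pole at $s_{0}$.
Since $L$-factors have no zeros, one of the two factors in its numerator has a pole there.
An irreducible representation of odd dimension has no nonzero invariant alternating form, so $L(2s_{0},\wedge^{2}\phi_{\tau})=L(0,\wedge^{2}\phi_{\tau})$ is finite.
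Hence $L(s,\eta\otimes\phi_{\tau}\otimes\phi_{\pi})$ has a pole at $s=0$, where $\eta:=|\cdot|^{s_{0}}$ satisfies $\eta^{2}=1$.

For a parameter which is bounded on $W_{F}$, a pole at $s=0$ means that it contains the trivial representation of $W_{F}\times\SL_{2}(\C)$.
Thus the irreducible self-dual representation $\eta\otimes\phi_{\tau}$ occurs in $\phi_{\pi}$.
Both have dimension $N$, so they are isomorphic.
Comparing determinants gives $\eta^{N}=1$, and so $\eta=1$ because $N$ is odd.
\end{proof}

\subsection{Existence of the pole}\label{subsec:pole}
We now take $\tau=\pi_{a}^{\GL_{2n+1}}$ and $\pi=\pi_{a}^{\Sp_{2n}}$.

\begin{prop}\label{prop:pole}
The operator $\mcM(s)$ has a pole at a point $s_{0}$ with $q^{-s_{0}}=\pm1$.
\end{prop}

\begin{proof}
Let $\xi$ be the vector $\chi^{\GL}\otimes\chi^{\Sp}$ of $\tau\boxtimes\pi$, and let $\xi^{\vee}$ be evaluation at $(1,1)$.
Let $\bff_{s}$ be the element of $\Ind_{\ol{P}}^{H}(\tau|\det|^{-s}\boxtimes\pi)$ which is supported on $\ol{P}U_{0}$ and has the constant value $\xi$ on $U_{0}$.
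Since $U_{0}\subset H(\mcO)$, the restriction of $\bff_{s}$ to $H(\mcO)$ does not depend on $s$.
Therefore
\[
\xi^{\vee}\bigl((\mcM(s)\bff_{s})(\dot{w})\bigr)=R(q^{-s})
\]
for a rational function $R$, and it suffices to show that $R$ has a pole at $1$ or $-1$.

Let $u=u(X,Y)$.
By \eqref{eq:Bruhat}, we have $u\dot{w}\in\ol{P}U_{0}$ if and only if $Y$ is invertible and
\begin{equation}\label{eq:cutoff}
d(Y^{-1})\geq0,\qquad d(Y^{-1}X)\geq0.
\end{equation}
In that case $\xi^{\vee}(\bff_{s}(u\dot{w}))=\Phi(u)|\det Y|^{-s-N}$, as the modulus character of $\ol{P}$ is $|\det g|^{-2N}$.
This value is zero unless $Y\in z\varphi^{-m}I^{+}_{\GL_{N}}$ for some $z\in k^{\times}$ and $m\in\Z$.
For such $Y$ we have $|\det Y|=q^{m}$, and by Lemma \ref{lem:d} (4) the conditions \eqref{eq:cutoff} become $m\geq0$ and $d(X)\geq-m$.
Hence, for $\mathrm{Re}(s)\gg0$,
\[
R(q^{-s})=\sum_{m\geq0}c_{m}q^{-ms},
\qquad
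c_{m}:=\sum_{z\in k^{\times}}\int_{S_{m,z}}\Phi(u)\,|\det Y|^{-N}du,
\]
where $S_{m,z}$ is the set of $u(X,Y)\in U$ with $Y\in z\varphi^{-m}I^{+}_{\GL_{N}}$ and $d(X)\geq-m$.

Suppose that $m=2l$.
Write $z=z_{0}^{2}$ with $z_{0}\in k^{\times}$, and put $g:=z_{0}\varphi^{-l}\in K$.
Then $g^{*}=g$ and $\chi^{\GL}(g)=1$.
The map \eqref{eq:conj} carries $\Omega_{l}$ onto $S_{2l,z}$.
It preserves $\chi^{\GL}(Y)$, the matrix $X^{*}Y^{-1}X$, and the measure $|\det Y|^{-N}du$.
So Propositions \ref{prop:small} and \ref{prop:large} give
\[
c_{2l}=(q-1)\int_{\Omega_{l}}\Phi(u)\,du=(q-1)q^{-n}\vol(U_{1/4})=:c
\]
for every $l\geq0$.
Consequently
\[
R(x)+R(-x)=\frac{2c}{1-x^{2}}.
\]
As $c>0$, the function $R$ cannot be regular at both $1$ and $-1$.
\end{proof}

\begin{rem}
The following numerical check is not needed for the proof.
Give $U\cap H(\mcO)$ volume $1$.
Counting matrix entries shows that $\vol(U_{1/4})=q^{-n(2n+1)-(n+1)^{2}}$, so that $c=(1-q^{-1})\,q^{-(6n^{2}+8n)/2}$.
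The Artin conductors of $\phi_{\tau}\otimes\phi_{\tau}$ and $\wedge^{2}\phi_{\tau}$, computed in \cite[Section 4.4]{HO22}, are $4n^{2}+6n$ and $2n^{2}+2n$.
Their sum is $6n^{2}+8n$, in agreement with the size of the $\varepsilon$-factors in Arthur's normalization.
\end{rem}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $F$ be a finite extension of $\Q_{2}$, and let $a\in k^{\times}$.
\begin{enumerate}
\item
The $L$-packet of $\pi_{a}^{\Sp_{2n}}$ has no other member.
\item
Its endoscopic lift to $\GL_{2n+1}(F)$ is $\pi_{a}^{\GL_{2n+1}}$, a self-dual simple supercuspidal representation with trivial central character.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{prop:pole} and Corollary \ref{cor:criterion}, the representations $\pi_{a}^{\Sp_{2n}}$ and $\pi_{a}^{\GL_{2n+1}}$ have the same parameter.
This is (2).
The parameter is irreducible, so by Schur's lemma its centralizer in $\SO_{2n+1}(\C)$ consists of scalars.
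The centralizer is therefore trivial, which proves (1).
\end{proof}

By Section \ref{subsec:Sp}, the $\pi_{a}^{\Sp_{2n}}$ account for all simple supercuspidal representations of $\Sp_{2n}(F)$.
Their lifts are supercuspidal, so we have also proved the remaining assertion of Theorem \ref{thm:intro}.

\begin{cor}\label{cor:main}
Over a finite extension $F$ of $\Q_{2}$, every simple supercuspidal representation of $\Sp_{2n}(F)$ has an $L$-parameter which is trivial on $\SL_{2}(\C)$ and whose restriction to $W_{F}$ is irreducible of dimension $2n+1$.
\end{cor}

\end{document}
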